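\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}

\title{A short proof of Gaussian fluctuations for weakly asymmetric exclusion biased by its current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dagallier's description of density fluctuations in the weakly asymmetric simple exclusion process on a ring, biased by its current. The biased dynamics is compared with a stationary exclusion process through one exponential estimate, which comes from time reversal. The argument covers every asymmetry $E$ and tilt $\lambda$ with $\lambda(\lambda+2E)\geq0$, with no smallness assumption, and gives an explicit exponential error bound. It also shows that the statement in arXiv:2310.16793 needs one correction, because the bias suppresses the fluctuations of the number of particles. We prove the statement as printed for all observables of the non-constant Fourier modes, and for arbitrary observables once the initial law of the number of particles is adjusted.
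\end{abstract}

\section{Introduction}

Let many particles evolve according to a Markov chain, and record an additive observable $\mathcal O_T$ of the trajectory, such as the net number of jumps to the right up to time $T$. Large deviation theory estimates the probability that $\mathcal O_T/T$ is far from its usual value. It leaves a finer matter open.

\begin{question}
When this rare event occurs, how do the particles fluctuate around their most likely density profile?
\end{question}

\subsection{Biased dynamics}

The usual way to make the rare event typical is to weight trajectories by $e^{\lambda\mathcal O_T}$. Far from the times $0$ and $T$, the weighted chain is close to a homogeneous Markov chain, the \emph{driven process} \cite{CT}. Its rates involve the leading eigenvector of a tilted generator, which is hard to analyse for a large system. We are concerned with the weakly asymmetric simple exclusion process (WASEP) on a ring of $N$ sites, weighted by its current. If $E$ is the asymmetry, the relevant parameter is $\kappa=\lambda(\lambda+2E)$.

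\subsection{Macroscopic predictions and the approximate driven process}

Macroscopic fluctuation theory \cite{MFT} predicts a flat optimal profile until $\kappa$ falls below a negative threshold \cite{BD}. Expansions around this profile yield the cumulants of the current \cite{ADLW} and long-range correlations \cite{BDLW}; see also \cite{JTS}.

Dagallier \cite{Dag} gave a rigorous treatment at density $1/2$, for small $\kappa\geq0$. He constructed an explicit non-local dynamics, the \emph{approximate driven process}, designed to have the same fluctuations as the biased dynamics when $N$ and then $T$ are large. His proof, the only one we know of, rests on an $O(N^{-1/2})$ relative entropy bound with respect to a correlated measure, in the line of \cite{Yau,JM,BoDa}. It also needs a Wick theorem and concentration bounds for that measure, two domination estimates, and the logarithmic Sobolev inequality of \cite{LY}. Our references to \cite{Dag} are to the arXiv version; we have not compared it with the journal text.

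\subsection{Comparison with a stationary process}

We use none of these tools. Both dynamics are compared with the \emph{stationary} WASEP of asymmetry $\lambda+E$, so that all static microscopic estimates concern independent variables. The density of the biased dynamics is the exponential of a time-integrated quadratic observable. One inequality, Proposition~\ref{prop_key}, replaces this observable by finitely many squared Fourier modes inside the exponential. What remains is a Gaussian computation.

The ingredients have earlier sources. The first change of measure and the form of the approximate driven process are from \cite{Dag}; the link between current and activity biases is also used in \cite{JTS}. The replacement is a second-order Boltzmann--Gibbs principle \cite{Ass,GJ}, and telescoping sums are used for such replacements in \cite{GJS,JM,Dag}. Forward and backward martingales go back to \cite{LZ}. The closest precedent for Proposition~\ref{prop_key} is the exponential ``It\^o trick'' of Gubinelli and Jara \cite[Section 3]{GuJ} for the stochastic Burgers equation, of which it is a jump-process version. Our contribution is to see that this estimate suffices for the whole theorem.

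Section~\ref{sec_def} states the results. Section~\ref{sec_prelim} proves the exponential estimate and finds the limit of the approximate driven process. Section~\ref{sec_modes} reduces the bias to finitely many modes, and Section~\ref{sec_gauss} concludes.

\section{Definitions and results}\label{sec_def}

\subsection{Model and notation}

\noindent\textbf{The WASEP.}
Let $N\geq4$, $\T_N=\Z/N\Z$, $\T=\R/\Z$ and $\Omega_N=\{0,1\}^{\T_N}$. Set $\sigma=1/4$, $\bar\eta_i=\eta_i-1/2$ and $\xi_i=\eta_i-\eta_{i+1}$, so that
\begin{equation}\label{eq_xi}
\xi_i\in\{-1,0,1\},\qquad \sum_i\xi_i=0,\qquad \xi_i^2=2\sigma-2\bar\eta_i\bar\eta_{i+1}.
\end{equation}
The WASEP with asymmetry $E$ jumps from $\eta$ to $\eta^{i,i+1}$, in which $\eta_i$ and $\eta_{i+1}$ are exchanged, at rate $N^2\xi_i^2e^{E\xi_i/N}$. Its law started from $\mu$ is $\Prob^\mu_E$. The uniform measure $\nu=\nu^N_{1/2}$ on $\Omega_N$ is invariant by \eqref{eq_xi}, and the time reversal of $\Prob^\nu_E$ is $\Prob^\nu_{-E}$.

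\medskip\noindent\textbf{The current-biased dynamics.}
Let $N^2Q_T$ be the number of jumps to the right minus the number of jumps to the left during $[0,T]$. For $\lambda\in\R$ put
\[
d\Prob^{curr}_{\lambda,E,T}\ \propto\ e^{\lambda NQ_T}\,d\Prob^\nu_E,\qquad
\beta=\lambda+E,\qquad \kappa=\lambda(\lambda+2E)=\beta^2-E^2.
\]
Here and below, $\propto$ means equality up to the factor that gives a probability measure.

\medskip\noindent\textbf{Fluctuations.}
For $f:\T\to\R$ write $f_i=f(i/N)$ and $Y^N(f)=N^{-1/2}\sum_i\bar\eta_if_i$. We use the orthonormal basis $e_0=1$, $e_k=\sqrt2\cos(2\pi k\,\cdot)$, $e_{-k}=\sqrt2\sin(2\pi k\,\cdot)$ ($k\geq1$), and set $\mu_k=4\pi^2k^2$. The field $Y^N$ belongs to the Hilbert space $\HH$ of distributions with $\sum_k(1+k^2)^{-3}Y(e_k)^2<\infty$. For a path $Y$, let $Y_{[t,t+\tau]}$ be the path $s\mapsto Y_{t+\min(s,\tau)}$, and let $Y^\perp$ be $Y$ with its constant mode removed.

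An \emph{observable} is a bounded continuous function $F$ on the Skorokhod space $\mathcal D(\R_+,\HH)$. As $\HH$ embeds continuously in $\mathcal S'(\T)$, this includes the bounded continuous functions on $\mathcal D(\R_+,\mathcal S'(\T))$ considered in \cite{Dag}.

\medskip\noindent\textbf{The approximate driven process.}
Call $g:\T\to\R$ a \emph{bias} if it is even and Lipschitz and its Fourier coefficients $\hat g_k=\int_\T g(x)\cos(2\pi kx)\,dx$, $k\in\Z$, are non-positive and summable. Following \cite{Dag}, define
\[
\Pi^N(g)=\frac1{4N}\sum_{i\neq j}\bar\eta_i\bar\eta_jg_{i-j},\qquad \nu^N_g\propto e^{2\Pi^N(g)}\nu .
\]
Let $\Prob^\mu_{g,\beta}$ be the law of the chain started from $\mu$, with rates
\[
N^2\xi_i^2e^{\beta\xi_i/N}\exp\big[\Pi^N(g)(\eta^{i,i+1})-\Pi^N(g)(\eta)\big].
\]
For a constant $a$, the quantity $2\Pi^N(a)=\frac a2(Y^N(1)^2-\sigma)$ is conserved. Adding a constant to $g$ therefore leaves the rates unchanged, and modifies $\nu^N_g$ only through the law of the number of particles.

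For $\kappa\geq0$, the function $h$ of \cite[Proposition 2.1]{Dag} is
\begin{equation}\label{eq_h}
h(x)=\sum_{k\neq0}\hat h_k\cos(2\pi kx),\qquad \hat h_k=\frac{1-r_k}{\sigma},\qquad r_k=\sqrt{1+\kappa/\mu_k}.
\end{equation}
It is a bias. Indeed $\hat h_k=-\kappa/(2\pi^2k^2)+O(k^{-4})$, so on $[0,1]$ it differs from $-\kappa(x^2-x+\frac16)$ by a periodic $C^2$ function.

\subsection{Results}

In \cite{Dag}, a sequence of Markov laws $\tilde\Prob^N$ is called an approximate driven process if, for all $F$ and $\tau$,
\begin{equation}\label{eq_adp}
\lim_{t\to\infty}\limsup_{T\to\infty}\limsup_{N\to\infty}
\Big|\E^{curr}_{\lambda,E,T}\big[F(Y^N_{[t,t+\tau]})\big]-\tilde\E^N\big[F(Y^N_{[0,\tau]})\big]\Big|=0.
\end{equation}
The main theorem there, Theorem 2.4, asserts \eqref{eq_adp} for $\tilde\Prob^N=\Prob^{\nu^N_h}_{h,\beta}$ and small $\kappa\geq0$. We prove the following.

\begin{theo}\label{theo_main}
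Let $\lambda,E\in\R$ satisfy $\kappa\geq0$, and set $\omega=2\pi\sqrt{4\pi^2+\kappa}$. For every observable $F$, every $T>0$ and all $t,\tau\geq0$ with $t+\tau\leq T$,
\begin{multline}\label{eq_main}
\limsup_{N\to\infty}\Big|\E^{curr}_{\lambda,E,T}\big[F(Y^N_{[t,t+\tau]})\big]
-\E^{\nu^N_{h-2\kappa T}}_{h,\beta}\big[F(Y^N_{[0,\tau]})\big]\Big|\\
\leq 2e^{\kappa/48}\|F\|_\infty\big(e^{-\omega t}+e^{-\omega(T-t-\tau)}\big).
\end{multline}
If $F(Y)=F(Y^\perp)$ for all $Y$, the same bound holds with initial law $\nu^N_h$.
\end{theo}

The bound is uniform in the window, so $t$ and $\tau$ may grow with $T$ as long as $t$ and $T-t-\tau$ diverge. The change of initial law for general $F$ cannot be avoided.

\begin{prop}[The number of particles]\label{prop_mass}
Let $\kappa>0$.
\begin{enumerate}
\item As $N\to\infty$, $Y^N_t(1)$ converges in law to a centred Gaussian variable of variance $1/(4+2\kappa T)$ under $\Prob^{curr}_{\lambda,E,T}$, and of variance $1/4$ under $\Prob^{\nu^N_h}_{h,\beta}$. Hence \eqref{eq_adp} fails for $\tilde\Prob^N=\Prob^{\nu^N_h}_{h,\beta}$ and $F(Y)=\cos Y_0(1)$: the limit is $1-e^{-1/8}$.
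\item There is a sequence $a_N\to\infty$, depending only on $\lambda,E$, such that $\tilde\Prob^N=\Prob^{\nu^N_{h-a_N}}_{h,\beta}$ satisfies \eqref{eq_adp} for all $F$ and $\tau$.
\end{enumerate}
\end{prop}

The limiting fluctuations are identified by the next statement. It overlaps with \cite[Theorem 2.5]{Dag} and is classical for $g=0$ \cite{DPS,DG}, but we prove it in full.

\begin{prop}\label{prop_OU}
Let $g$ be a bias and $\beta\in\R$. Under $\Prob^{\nu^N_g}_{g,\beta}$, $Y^N$ converges in law in $\mathcal D(\R_+,\HH)$ to a continuous stationary process, whose law we call $\bP_g$. Its modes $y_k(t)=Y_t(e_k)$ are independent and satisfy
\begin{equation}\label{eq_OU}
dy_k=-\mu_k(1-\sigma\hat g_k)\,y_k\,dt+\sqrt{2\sigma\mu_k}\,dw_k,\qquad
y_k(0)\sim\mathcal N\Big(0,\frac{\sigma}{1-\sigma\hat g_k}\Big),
\end{equation}
with standard Brownian motions $w_k$ independent of $Y_0$.
\end{prop}

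\subsection{Heuristics and structure of the proof}

\noindent\textbf{Step 1: change of asymmetry.}
With respect to $\Prob^\nu_\beta$, the biased dynamics has density proportional to $\exp(-\kappa_N\int_0^TW\,ds)$, where $W=\sum_i\bar\eta_i\bar\eta_{i+1}$ and $\kappa_N\to\kappa$.

\medskip\noindent\textbf{Step 2: finitely many modes.}
We replace $W$ by $\sum_{|k|\leq K}(Y^N(e_k)^2-\sigma)$. This sum is bounded below, so for $\kappa\geq0$ it produces a bounded weight. The error has logarithmic exponential moments of order $T/K$. Since $K\to\infty$ at fixed $\kappa$ and $T$, nothing has to be small.

\medskip\noindent\textbf{Step 3: Gaussian computation.}
In the limit, each mode is an Ornstein--Uhlenbeck process weighted by $\exp(-\kappa\int_0^Ty_k^2\,ds)$. For $k\neq0$ this multiplies its relaxation rate by $r_k$, up to factors at times $0$ and $T$ that are forgotten exponentially fast. The mode $k=0$ does not move, and keeps the weight $e^{-\kappa Ty_0^2}$.

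\subsection{Discussion of the results}

\paragraph{Origin of the correction.}
In \cite{Dag}, $h$ is meant to solve $h''=\frac\sigma2\,h'*h'$ on $(0,1)$ with $h'(0^+)-h'(1^-)=2\kappa$. Integrating over $(0,1)$ gives $-2\kappa=\frac\sigma2(\int h')^2=0$. Thus for $\kappa>0$ the series \eqref{eq_h} solves the equation only in the non-zero Fourier modes, and the missing mode is the weight $e^{-\kappa Ty_0^2}$. The variances $\sigma/r_k$ of the other modes are unaffected. They are those predicted in \cite{BDLW} at fixed density.

\paragraph{Scope.}
As in \cite{Dag}, the density is $1/2$, the limit in $N$ is taken first, and $\kappa<0$ is not treated. We do not recover the sharp entropy estimate of \cite[Theorem 2.7]{Dag}, which is of independent interest.

\section{Preliminaries: an exponential estimate and fluctuations under $\Prob_{g,\beta}$}\label{sec_prelim}

From now on $T>0$ is fixed and $\Prob=\Prob^\nu_\beta$, with expectation $\E$. We omit the configuration $\eta(s)$ inside time integrals.

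We need two facts about $\nu$. First, the products $\prod_{i\in A}\bar\eta_i$, $A\subset\T_N$, are orthogonal in $L^2(\nu)$. Second,
\begin{equation}\label{eq_subgauss}
\nu\Big(\exp\Big[\Big(\sum_ja_j\bar\eta_j\Big)^2\Big]\Big)\leq e^{|a|^2/2}\qquad\text{if }|a|^2:=\sum_ja_j^2\leq1 .
\end{equation}
To see this, write $e^{z^2}$ as the mean of $e^{\zeta z}$ over $\zeta\sim\mathcal N(0,2)$. Since $\nu(e^{\zeta a_j\bar\eta_j})\leq e^{\zeta^2a_j^2/8}$, the left-hand side is at most $(1-|a|^2/2)^{-1/2}\leq e^{|a|^2/2}$.

We also need Girsanov's formula for finite Markov chains \cite[Appendix 1]{KL}. Let $u_i:\Omega_N\to\R$ not depend on $\eta_i,\eta_{i+1}$. Let $J(u)$ be the sum of $\xi_iu_i/N$ over all jumps in $[0,T]$, where $(i,i+1)$ is the bond of the jump and $\xi_i$ is evaluated just before it. For a common initial law, the chain with rates $N^2\xi_i^2e^{\xi_i(b+u_i)/N}$ has density
\begin{equation}\label{eq_girsanov}
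Z_b(u)=\exp\Big[J(u)-N^2\int_0^T\sum_ie^{b\xi_i/N}\big(e^{\xi_iu_i/N}-1\big)\,ds\Big]
\end{equation}
with respect to the WASEP of asymmetry $b$.

\subsection{The exponential estimate}

For $f:\T_N\to\R$ and $q:\{0,\dots,N-1\}\to\R$, define
\begin{equation}\label{eq_R}
R(f,q)=\sum_if_i\bar\eta_i\Big[q_0\bar\eta_{i+1}-q_{N-1}\bar\eta_{i-1}+\sum_{j=1}^{N-1}(q_j-q_{j-1})\bar\eta_{i+j}\Big].
\end{equation}

\begin{prop}\label{prop_key}
If $\delta:=\|f\|_\infty^2\,N^{-1}\sum_jq_j^2\leq\min\{1,1/(4T)\}$, then
\[
\E\exp\Big[\int_0^TR(f,q)\,ds\Big]\leq e^{T\delta}.
\]
\end{prop}

\begin{proof}
Summation by parts turns the bracket in \eqref{eq_R} into $\sum_{j=1}^{N-2}q_j\xi_{i+j}$. Hence
\[
R:=R(f,q)=\sum_i\xi_iv_i,\qquad v_i=\sum_{j=1}^{N-2}q_jf_{i-j}\bar\eta_{i-j}.
\]
The function $v_i$ does not depend on $\eta_i,\eta_{i+1}$. The squares of its coefficients sum to at most $N\delta$, so $|v_i|\leq N/2$. Put $\gamma=\cosh(\beta/N)\geq1$ and $u_i=-2v_i/(\gamma N)$, so that $|u_i|\leq1$.

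Let $Z=Z_\beta(u)$, and let $\check Z$ be $Z_{-\beta}(u)$ evaluated on the time-reversed trajectory. Both have mean $1$ under $\Prob$, because the reversal of $\Prob$ is $\Prob^\nu_{-\beta}$. Reversal changes the sign of $J(u)$, so the jump terms cancel in the product. Using $e^x-1\leq x+x^2$ for $|x|\leq1$,
\[
Z\check Z=\exp\Big[-2\gamma N^2\int_0^T\sum_i\big(e^{\xi_iu_i/N}-1\big)ds\Big]
\geq\exp\Big[\int_0^T\Big(4R-\frac8{N^2}\sum_iv_i^2\Big)ds\Big].
\]
Take fourth roots and apply H\"older's inequality with exponents $4,4,2$. Then use Jensen's inequality for the averages over $s$ and $i$, and stationarity:
\[
\E\,e^{\int_0^TR\,ds}\leq\Big(\E\exp\Big[\frac4{N^2}\int_0^T\sum_iv_i^2\,ds\Big]\Big)^{1/2}
\leq\max_i\,\nu\big(e^{4Tv_i^2/N}\big)^{1/2}.
\]
By \eqref{eq_subgauss} with $|a|^2\leq4T\delta$, this is at most $e^{T\delta}$.
\end{proof}

A first choice of $(f,q)$ gives the usual Boltzmann--Gibbs principle.

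\begin{coro}\label{coro_BG}
If $\phi:\T_N\to\R$ is bounded uniformly in $N$, then for each $t>0$ the integral $\int_0^tN^{-1/2}\sum_i\phi_i\bar\eta_i\bar\eta_{i+1}\,ds$ tends to $0$ in $L^2(\Prob)$.
\end{coro}

\begin{proof}
Take $f=N^{-1/2}\phi$ and $q_j=1-j/(N-1)$. Then $\delta=O(1/N)$ and
\[
R(f,q)=\frac1{\sqrt N}\sum_i\phi_i\bar\eta_i\bar\eta_{i+1}-\frac1{\sqrt N(N-1)}\sum_{i\neq j}\phi_i\bar\eta_i\bar\eta_j .
\]
Proposition~\ref{prop_key} for $\pm f$, together with $x^2\leq2(\cosh x-1)$, shows that $\int_0^tR(f,q)\,ds\to0$ in $L^2(\Prob)$. The last term has $L^2(\nu)$ norm $O(N^{-1/2})$ by orthogonality.
\end{proof}

\subsection{The limiting fluctuation process: proof of Proposition~\ref{prop_OU}}

It suffices to prove convergence on $[0,T]$. Write $\Prob_g=\Prob^{\nu^N_g}_{g,\beta}$. Constants $C$ may depend on $g,\beta,T$.

\medskip\noindent\textbf{Initial condition.}
Since $g(x-y)=\sum_k\hat g_ke_k(x)e_k(y)$, we have
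\[
\nu^N_g\propto\exp\Big[\frac12\sum_k\hat g_kY^N(e_k)^2\Big]\nu .
\]
This weight is at most $1$. As $\nu(Y^N(e_k)^2)\leq2\sigma$, its mean is bounded below by Jensen's inequality, so $d\nu^N_g/d\nu\leq C$. Dropping the terms $|k|>K$ changes the weight by at most $\sigma\sum_{|k|>K}|\hat g_k|$ in $L^1(\nu)$. By the central limit theorem, any finitely many $Y^N(e_k)$ converge under $\nu$ to independent $\mathcal N(0,\sigma)$ variables. Under $\nu^N_g$ they therefore converge to independent centred Gaussians of variances $(\sigma^{-1}-\hat g_k)^{-1}$, as in \eqref{eq_OU}.

\medskip\noindent\textbf{Transfer from $\Prob$ to $\Prob_g$.}
A jump at the bond $(i,i+1)$ changes $\Pi^N(g)$ by $\xi_iB_i/N$, where
\[
B_i=\frac12\sum_{j\neq i,i+1}(g_{i+1-j}-g_{i-j})\bar\eta_j .
\]
The coefficients of $B_i$ are $O(1/N)$. Thus $|B_i|\leq C$, and \eqref{eq_subgauss} gives $\nu(e^{cNB_i^2})\leq2$ for some $c>0$. Let $H_t$ be the relative entropy of $\Prob_g$ with respect to $\Prob$ on paths up to time $t$. By \eqref{eq_girsanov}, with $\varphi(x)=xe^x-e^x+1$,
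\[
H_t=H(\nu^N_g|\nu)+\E_g\int_0^tN^2\sum_ie^{\beta\xi_i/N}\varphi(\xi_iB_i/N)\,ds
\leq C+C\int_0^t\sum_i\E_g\big[B_i^2(\eta(s))\big]ds .
\]
The entropy inequality $\E_gX\leq H_s+\log\E e^X$, valid for $X$ depending on the path up to time $s$, gives $cN\,\E_g[B_i^2(\eta(s))]\leq H_s+\log2$. By Gronwall's lemma, $H_T\leq C$ uniformly in $N$. The entropy inequality with $X={\bf 1}_A\log(1+1/\Prob(A))$ then yields, for any event $A$ up to time $T$,
\begin{equation}\label{eq_transfer}
\Prob_g(A)\leq\frac{C}{\log(1+1/\Prob(A))}.
\end{equation}
So tightness and convergence in probability pass from $\Prob$ to $\Prob_g$.

\medskip\noindent\textbf{Tightness.}
Let $f=e_k$, $\nabla f_i=N(f_{i+1}-f_i)$ and $\Delta^Nf_i=N(\nabla f_i-\nabla f_{i-1})$. A jump at $(i,i+1)$ changes $Y^N(f)$ by $N^{-3/2}\xi_i\nabla f_i$. Under $\Prob_g$ we thus have $Y^N_t(f)=Y^N_0(f)+\int_0^tb_k\,ds+M^N_k(t)$, with martingales $M^N_k$ and
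\begin{align}
b_k&=N^{1/2}\sum_i\xi_i\,e^{\xi_i(\beta+B_i)/N}\,\nabla f_i,\label{eq_drift}\\
\frac{d}{dt}\langle M^N_k,M^N_l\rangle_t&=\frac1N\sum_i\xi_i^2\,e^{\xi_i(\beta+B_i)/N}\,\nabla(e_k)_i\nabla(e_l)_i .\label{eq_bracket}
\end{align}
Take first $g=0$. By \eqref{eq_xi} and $\sum_i\nabla f_i=0$,
\[
b_k=\cosh(\beta/N)\,Y^N(\Delta^Nf)-2N^{1/2}\sinh(\beta/N)\sum_i\bar\eta_i\bar\eta_{i+1}\nabla f_i .
\]
Uniformly in $N$ and $k$, it follows that $\nu(b_k^2)\leq Ck^4$ and that the bracket of $M^N_k$ grows at rate at most $Ck^2$. Increments of $Y^N(e_k)$ over a time $\epsilon$ after a stopping time therefore have $L^1$ norm $O_k(\sqrt\epsilon)$. By Aldous's criterion \cite[Theorem 16.10]{Bil}, each mode is tight under $\Prob$, and its limit points are continuous because its jumps vanish. Doob's inequality gives $\E\sup_{t\leq T}Y^N_t(e_k)^2\leq C(1+k^4)$, whence
\[
\E\sup_{t\leq T}\sum_{|k|>K}(1+k^2)^{-3}Y^N_t(e_k)^2\leq C/K .
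\]
So $Y^N$ is tight in $\mathcal D([0,T],\HH)$, with continuous limit points. By \eqref{eq_transfer} the same holds under $\Prob_g$.

\medskip\noindent\textbf{Martingale problem.}
Fix $k$ and expand the exponential in \eqref{eq_drift}. Uniformly in $\eta$,
\[
b_k=-\mu_kY^N(f)+\frac1{\sqrt N}\sum_i(2\sigma-2\bar\eta_i\bar\eta_{i+1})(\beta+B_i)\nabla f_i+O(N^{-1/2}).
\]
The product in the sum gives four terms.
\begin{itemize}
\item The term with $2\sigma\beta$ vanishes, since $\sum_i\nabla f_i=0$.
\item The term with $\beta\bar\eta_i\bar\eta_{i+1}$ has negligible time integral under $\Prob$, by Corollary~\ref{coro_BG}.
\item The term with $\bar\eta_i\bar\eta_{i+1}B_i$ consists of at most $N^2$ products of three distinct variables, with coefficients $O(N^{-3/2})$. Its $L^2(\nu)$ norm is $O(N^{-1/2})$ by orthogonality.
\item The term with $2\sigma B_i$ equals $\sigma\mu_k\hat g_kY^N(f)+O(N^{-1/2})$. Indeed, restoring $j=i,i+1$ changes $B_i$ by $O(1/N)$, and a Riemann sum gives
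\[
\sum_i(g_{i+1-j}-g_{i-j})\nabla f_i=-\frac1N\sum_ig_{i-j}\Delta^Nf_i=\mu_k\hat g_kf_j+O(1/N).
\]
\end{itemize}
Hence, for each $t\leq T$,
\[
\int_0^t\big[b_k+\mu_k(1-\sigma\hat g_k)Y^N_s(e_k)\big]ds\longrightarrow0
\]
in probability under $\Prob$, and so under $\Prob_g$.

The right-hand side of \eqref{eq_bracket} is bounded, and by \eqref{eq_xi} it converges in $L^2(\nu)$ to $2\sigma\mu_k{\bf 1}_{k=l}$. Thus $\langle M^N_k,M^N_l\rangle_t\to2\sigma\mu_k{\bf 1}_{k=l}\,t$ in probability under $\Prob_g$. Having bounded bracket rates and vanishing jumps, the $M^N_k$ are tight and have bounded moments of every order. In any joint limit point $(Y,(M_k)_k)$, the $M_k$ are therefore continuous martingales for the joint filtration, with brackets $2\sigma\mu_k{\bf 1}_{k=l}\,t$. By L\'evy's characterisation, $M_k=\sqrt{2\sigma\mu_k}\,w_k$ for independent Brownian motions $w_k$, independent of $Y_0$. So \eqref{eq_OU} holds. These linear equations determine the law of $Y$, and the initial law is stationary for them.\qed

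\section{Reduction to finitely many modes}\label{sec_modes}

\subsection{The Radon--Nikodym derivative}

\begin{lemm}\label{lemm_RN}
Let $W=\sum_i\bar\eta_i\bar\eta_{i+1}$ and $\kappa_N=2N^2[\cosh(\beta/N)-\cosh(E/N)]$. On paths up to time $T$,
\[
d\Prob^{curr}_{\lambda,E,T}\propto D\,d\Prob,\qquad D=\exp\Big[-\kappa_N\int_0^TW\,ds\Big].
\]
Moreover $\kappa_N\to\kappa$, and $\kappa_N\geq0$ if $\kappa\geq0$.
\end{lemm}

\begin{proof}
Use \eqref{eq_girsanov} with $b=E$ and $u_i=\lambda$, for which $J(u)=\lambda NQ_T$. By \eqref{eq_xi},
\[
N^2\sum_i\big(e^{\beta\xi_i/N}-e^{E\xi_i/N}\big)=\frac{\kappa_N}2\sum_i\xi_i^2=\kappa_N(\sigma N-W).
\]
Hence $e^{\lambda NQ_T}d\Prob^\nu_E=e^{\kappa_N\sigma NT}D\,d\Prob$. The claims on $\kappa_N$ follow from $\kappa=\beta^2-E^2$.
\end{proof}

\subsection{Replacement inside the exponential}

For $K\geq1$, define a Gaussian law on paths up to time $T$ by
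\[
d\bQ_K\propto\exp\Big[-\kappa\int_0^T\sum_{|k|\leq K}y_k(s)^2\,ds\Big]d\bP_0 .
\]

\begin{prop}\label{prop_modes}
Let $\kappa\geq0$ and $\Phi(Y)=F(Y_{[t,t+\tau]})$, with $F,t,\tau$ as in Theorem~\ref{theo_main}. Then
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\big|\E^{curr}_{\lambda,E,T}[\Phi(Y^N)]-\bQ_K(\Phi)\big|=0 .
\]
\end{prop}

\begin{proof}
Let $N>2K+1$, and let $p_K(x)=\sum_{|k|\leq K}\cos(2\pi kx)$ be the Dirichlet kernel. Set
\[
\theta=\frac1N\sum_{l=1}^{N-1}p_K(l/N)=1-\frac{2K+1}N,\qquad
q_j=\frac\theta2-\frac1N\sum_{l=1}^jp_K(l/N).
\]
Then $q_0=-q_{N-1}=\theta/2$. Since $p_K(x-y)=\sum_{|k|\leq K}e_k(x)e_k(y)$, definition \eqref{eq_R} gives the exact identity
\begin{equation}\label{eq_identity}
R(1,q)=\theta W-V_K,\qquad V_K=\sum_{|k|\leq K}\big(Y^N(e_k)^2-\sigma\big).
\end{equation}
On $(0,1)$ we have $\frac12-\int_0^xp_K=\sum_{k>K}\frac{\sin(2\pi kx)}{\pi k}$. By Riemann sums and Parseval's identity,
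\[
\lim_{N\to\infty}\frac1N\sum_jq_j^2=\sum_{k>K}\frac1{2\pi^2k^2}\leq\frac1{2\pi^2K}.
\]
Put $X_K=\frac{\kappa_N}\theta\int_0^TR(1,q)\,ds$ and apply Proposition~\ref{prop_key} with $f=\pm2\kappa_N/\theta$. There is $K_0=K_0(\kappa,T)$ such that
\begin{equation}\label{eq_X}
\limsup_{N\to\infty}\E\,e^{\pm2X_K}\leq e^{\kappa^2T/K},\qquad K\geq K_0 .
\end{equation}
By \eqref{eq_identity} and $V_K\geq-\sigma(2K+1)$,
\[
D_K:=De^{X_K}=\exp\Big[-\frac{\kappa_N}\theta\int_0^TV_K\,ds\Big]
\]
is bounded uniformly in $N$, for each $K$.

We use \eqref{eq_X} twice. With $K=K_0$, the relation $D=D_{K_0}e^{-X_{K_0}}$ gives $A:=\limsup_N\E D^2<\infty$. Next, $W$ and $X_K$ have mean zero, so Jensen's inequality gives $\E D\geq1$ and $\E(e^{X_K}-1)^2\leq\E e^{2X_K}-1$. By the Cauchy--Schwarz inequality, for $K\geq K_0$,
\begin{align*}
\limsup_{N\to\infty}\Big|\frac{\E[\Phi(Y^N)D]}{\E D}-\frac{\E[\Phi(Y^N)D_K]}{\E D_K}\Big|
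&\leq2\|F\|_\infty\limsup_{N\to\infty}\E|D-D_K|\\
&\leq2\|F\|_\infty\sqrt{A\,\big(e^{\kappa^2T/K}-1\big)} .
\end{align*}
This vanishes as $K\to\infty$. The first ratio is $\E^{curr}_{\lambda,E,T}[\Phi(Y^N)]$ by Lemma~\ref{lemm_RN}. The second tends to $\bQ_K(\Phi)$ by Proposition~\ref{prop_OU} with $g=0$: indeed $\kappa_N/\theta\to\kappa$, $D_K$ is bounded, and both $\Phi$ and $\int_0^TV_K\,ds$ are continuous at continuous paths.
\end{proof}

\section{Time decorrelation and conclusion of the proof}\label{sec_gauss}

Let $g=h-2\kappa T$, and let $g_K$ be its Fourier series truncated to $|k|\leq K$. Both are biases. For $k\neq0$ set $\omega_k=\mu_kr_k=\sqrt{\mu_k^2+\kappa\mu_k}$. This is the relaxation rate of $y_k$ under $\bP_g$, and $\omega_k\geq\omega_1=\omega$.

\begin{lemm}\label{lemm_gauss}
With $\Phi$ as in Proposition~\ref{prop_modes}, for every $K\geq1$,
\[
\big|\bQ_K(\Phi)-\bE_{g_K}[\Phi]\big|\leq2e^{\kappa/48}\|F\|_\infty\big(e^{-\omega t}+e^{-\omega(T-t-\tau)}\big).
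\]
Moreover $\bP_{g_K}\to\bP_g$ in total variation on paths up to time $T$.
\end{lemm}

\begin{proof}
Fix $k\neq0$ and compare the laws of $y=y_k$ under $\bP_g$ and $\bP_0$. We have $\mu_k-\omega_k=\sigma\mu_k\hat h_k$ and, as $4\sigma=1$, $\omega_k^2-\mu_k^2=4\sigma\mu_k\kappa$. By Girsanov's and It\^o's formulas, the logarithm of the density of the first law with respect to the second is, up to additive constants,
\[
\frac{\hat h_k}2y(0)^2+\frac{\mu_k-\omega_k}{2\sigma\mu_k}\int_0^Ty\,dy-\frac{\omega_k^2-\mu_k^2}{4\sigma\mu_k}\int_0^Ty^2ds
=\frac{\hat h_k}4\big(y(0)^2+y(T)^2\big)-\kappa\int_0^Ty^2ds .
\]
For $k=0$, the corresponding density is proportional to $e^{\hat g_0y_0^2/2}=e^{-\kappa Ty_0^2}$, which is exactly the weight of that mode in $\bQ_K$. Consequently
\begin{equation}\label{eq_doob}
d\bQ_K\propto G(Y_0)G(Y_T)\,d\bP_{g_K},\qquad G(Y)=\exp\Big[-\frac14\sum_{0<|k|\leq K}\hat h_kY(e_k)^2\Big]\geq1 .
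\end{equation}
Under $\bP_{g_K}$ the modes in $G$ have variances $\sigma/r_k$, and $1+\hat h_k\sigma/r_k=1/r_k$. Hence
\[
\bE_{g_K}[G(Y_0)^2]=\prod_{k=1}^Kr_k\leq\exp\Big[\sum_{k\geq1}\frac\kappa{2\mu_k}\Big]=e^{\kappa/48}.
\]
Let $\bar G$ be $G$ divided by its mean, so that $\|\bar G\|_2^2\leq e^{\kappa/48}$. Let $S_s$ be the Ornstein--Uhlenbeck semigroup of the modes $0<|k|\leq K$ under $\bP_{g_K}$. It is reversible, and its eigenfunctions are products of Hermite polynomials, so its spectral gap is $\omega$. Thus $\|S_s\bar G-1\|_2\leq e^{-\omega s}\|\bar G\|_2$.

Write $t'=T-t-\tau$. By \eqref{eq_doob}, the Markov property and reversibility,
\[
\bQ_K(\Phi)=\frac{\bE_{g_K}[\Phi\rho]}{\bE_{g_K}[\rho]},\qquad \rho=S_t\bar G(Y_t)\,S_{t'}\bar G(Y_{t+\tau}).
\]
By stationarity and the Cauchy--Schwarz inequality,
\[
\bE_{g_K}|\rho-1|\leq\|S_t\bar G-1\|_2\,\|S_{t'}\bar G\|_2+\|S_{t'}\bar G-1\|_2\leq e^{\kappa/48}\big(e^{-\omega t}+e^{-\omega t'}\big).
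\]
The first claim follows, since normalising $\rho$ at most doubles its $L^1$ distance to $1$.

The product laws $\bP_g$ and $\bP_{g_K}$ differ only in the modes $|k|>K$. By Girsanov's formula, such a mode contributes
\[
\frac12\Big(\frac1{r_k}-1+\log r_k\Big)+\frac{T\mu_k(r_k-1)^2}{4r_k}=O(k^{-2})
\]
to the relative entropy $H(\bP_g|\bP_{g_K})$ on $[0,T]$. This entropy is therefore $O(1/K)$, and Pinsker's inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Combine Proposition~\ref{prop_modes} with Lemma~\ref{lemm_gauss} and let $K\to\infty$. Since $\bP_g$ is stationary,
\begin{multline}\label{eq_limit}
\limsup_{N\to\infty}\Big|\E^{curr}_{\lambda,E,T}\big[F(Y^N_{[t,t+\tau]})\big]-\bE_{h-2\kappa T}\big[F(Y_{[0,\tau]})\big]\Big|\\
\leq2e^{\kappa/48}\|F\|_\infty\big(e^{-\omega t}+e^{-\omega(T-t-\tau)}\big).
\end{multline}
The biases $g$ and $h$ define the same jump rates. By Proposition~\ref{prop_OU}, the second expectation in \eqref{eq_main} thus converges to the second expectation in \eqref{eq_limit}, which proves \eqref{eq_main}. Finally, $Y^\perp$ has the same law under $\bP_g$ and $\bP_h$. Proposition~\ref{prop_OU} applied to $h$ then gives the last assertion.
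\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_mass}]
Under every $\bQ_K$, the variable $y_0$ is centred Gaussian with variance $(\sigma^{-1}+2\kappa T)^{-1}$. Under $\bP_h$ its variance is $\sigma$. Item 1 follows from Propositions~\ref{prop_modes} and~\ref{prop_OU}, since a centred Gaussian variable of variance $v$ has $\bE\cos y_0=e^{-v/2}$.

For item 2, let $\bP^\perp$ be the law of $Y^\perp$ under $\bP_h$. For $a\geq0$, $\bP_{h-a}$ is obtained from $\bP^\perp$ by adding an independent constant of law $\mathcal N(0,1/(4+a))$. So $\bP_{h-a}\to\bP^\perp$ weakly as $a\to\infty$. Weak convergence on the Polish space $\mathcal D(\R_+,\HH)$ is metrisable. Proposition~\ref{prop_OU} and a diagonal argument therefore give $a_N\to\infty$ such that the law of $Y^N$ under $\Prob^{\nu^N_{h-a_N}}_{h,\beta}$ converges to $\bP^\perp$. Now \eqref{eq_adp} follows from \eqref{eq_limit} by letting $T\to\infty$ and then $t\to\infty$.
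\end{proof}

\begin{rmk}
For growing windows, \cite[Theorem 2.4]{Dag} asks that $T-\tau$ diverge. This has to be read as $T-t-\tau\to\infty$, the condition in \cite[Proposition 5.4]{Dag}. Indeed, by \eqref{eq_doob}, for $0<|k|\leq K$ the variance of $y_k(T)$ under $\bQ_K$ tends to $2\sigma/(1+r_k)$ as $T\to\infty$. This differs from $\sigma/r_k$ when $\kappa>0$.
\end{rmk}

\begin{thebibliography}{99}
\small
\bibitem{ADLW} C.~Appert-Rolland, B.~Derrida, V.~Lecomte and F.~van Wijland. Universal cumulants of the current in diffusive systems on a ring. \emph{Phys. Rev. E} 78:021122, 2008.
\bibitem{Ass} S.~Assing. A limit theorem for quadratic fluctuations in symmetric simple exclusion. \emph{Stochastic Process. Appl.} 117:766--790, 2007.
\bibitem{MFT} L.~Bertini, A.~De Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim. Macroscopic fluctuation theory. \emph{Rev. Mod. Phys.} 87:593--636, 2015.
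\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, second edition. Wiley, 1999.
\bibitem{BoDa} T.~Bodineau and B.~Dagallier. Large deviations for out of equilibrium correlations in the symmetric simple exclusion process. arXiv:2212.11561.
\bibitem{BD} T.~Bodineau and B.~Derrida. Distribution of current in nonequilibrium diffusive systems and phase transitions. \emph{Phys. Rev. E} 72:066110, 2005.
\bibitem{BDLW} T.~Bodineau, B.~Derrida, V.~Lecomte and F.~van Wijland. Long range correlations and phase transitions in non-equilibrium diffusive systems. \emph{J. Stat. Phys.} 133:1013--1031, 2008.
\bibitem{CT} R.~Chetrite and H.~Touchette. Nonequilibrium Markov processes conditioned on large deviations. \emph{Ann. Henri Poincar\'e} 16:2005--2057, 2015.
\bibitem{Dag} B.~Dagallier. Fluctuations and correlations in weakly asymmetric simple exclusion on a ring subject to an atypical current. arXiv:2310.16793, 2023; \emph{Ann. Probab.} 53:1079--1137, 2025.
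\bibitem{DPS} A.~De Masi, E.~Presutti and E.~Scacciatelli. The weakly asymmetric simple exclusion process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25:1--38, 1989.
\bibitem{DG} P.~Dittrich and J.~G\"artner. A central limit theorem for the weakly asymmetric simple exclusion process. \emph{Math. Nachr.} 151:75--93, 1991.
\bibitem{GJ} P.~Gon\c calves and M.~Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212:597--644, 2014.
\bibitem{GJS} P.~Gon\c calves, M.~Jara and M.~Simon. Second order Boltzmann--Gibbs principle for polynomial functions and applications. \emph{J. Stat. Phys.} 166:90--113, 2017.
\bibitem{GuJ} M.~Gubinelli and M.~Jara. Regularization by noise and stochastic Burgers equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1:325--350, 2013.
\bibitem{JTS} R.~L.~Jack, I.~R.~Thompson and P.~Sollich. Hyperuniformity and phase separation in biased ensembles of trajectories for diffusive systems. \emph{Phys. Rev. Lett.} 114:060601, 2015.
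\bibitem{JM} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.
\bibitem{KL} C.~Kipnis and C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.
\bibitem{LY} T.-Y.~Lee and H.-T.~Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26:1855--1873, 1998.
\bibitem{LZ} T.~J.~Lyons and W.~A.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158:249--271, 1988.
\bibitem{Yau} H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22:63--80, 1991.
\end{thebibliography}

\end{document}
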